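# Beyond the toy model: exact strong-disorder expansion of the imbalance in the random-field XXZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the disorder-averaged long-time imbalance of the random-field XXZ chain through orders $1/h$, $(\ln h)/h^2$ and $1/h^2$ in the disorder strength $h$. The expansion covers every initial spin configuration and every interaction $\Delta$, has no adjustable parameter, and comes with a proved error bound. It holds at infinite time for each system size, and uniformly in the size for times between $h^{9/8}$ and any power of $h$. The interaction first enters at order $1/h^2$, with a coefficient that has a cusp at $\Delta=0$. We also obtain the limiting histogram of the site-resolved autocorrelators. These results confirm the resonance picture of Haldar, Scoquart, Alet and Laflorencie, but correct several of its predictions. In particular, the proposed $1/(hL)$ correction for the Néel state is absent.

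## I. Introduction

A localized system remembers how it was prepared. In studies of many-body localization (MBL), this memory is usually measured by the imbalance. For a product state $|m\rangle$ with spins $\zeta_j=\pm1$ along $z$, it is

$$
\mathcal I^m(t)=\frac1L\sum_{j=1}^L Z_j^m(t),\qquad Z_j^m(t)=\langle m|\sigma_j^z\,\sigma_j^z(t)|m\rangle. \tag{1.1}
$$

Haldar, Scoquart, Alet and Laflorencie [1] found secondary peaks in histograms of the state-averaged $Z_j^m$, and explained them by few-site resonances in a frozen background. From this toy model they derived finite-size formulas for the imbalance. These are of first order in $1/h$ and contain an undetermined constant. They predict an interaction dependence at that order, and a positive $1/L$ correction for the Néel state.

Two-site estimates also appear in earlier work. Janarek, Delande and Zakrzewski [2] obtained the equivalent of $1-\pi/h$ for the Néel state, and related first-order calculations are in Refs. [3–5]. For the interacting chain, such estimates leave open the effect of the neglected many-body resonances. On the rigorous side, slow dynamics at strong disorder is established [6,7], and MBL has been derived from level-spacing assumptions for chains with additional randomness [8–10]. These theorems do not give the expansion coefficients of the imbalance.

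Here we compute the expansion through second order and bound everything that is left out. We use the Hamiltonian

$$
H=\sum_{j=1}^{L}\left(S_j^xS_{j+1}^x+S_j^yS_{j+1}^y+\Delta S_j^zS_{j+1}^z+h_jS_j^z\right) \tag{1.2}
$$

on a ring of $L\ge6$ sites, with $S=\sigma/2$ and independent fields $h_j$ uniform in $[-h,h]$. Up to the unit of time and the sign of the fields, this is the model of Ref. [1]. The interaction $\Delta\in\mathbb R$ is fixed and $h$ is large.

Section II states the expansion. Section III derives it from one- and two-bond resonances and gives the histogram. Section IV treats the usual initial states, compares with published fits, and discusses infinite times in long chains. The error estimates are proved in Appendices S1 and S2, and the cusp in Appendix S3.

## II. Imbalance and local spin patterns

### A. Averages and coefficients

We write $\mathbb E$ for the disorder average and

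$$
[Z]_T=\frac1T\int_0^TZ(t)\,dt \tag{2.1}
$$

for the time average, with $T=\infty$ understood as a limit. For even $L$, the full trace $\mathcal A_j$ is the average of $Z_j^m$ over all configurations of zero magnetization. Bond $j$ joins sites $j$ and $j+1$, and $\delta_j=h_{j+1}-h_j$.

*Spin patterns —* The initial state enters through four indicators:

$$
\begin{aligned}
f^{(1)}_j&=\mathbf 1[\zeta_j\ne\zeta_{j+1}],& f^{(2)}_j&=\mathbf 1[\zeta_j\ne\zeta_{j+2}],\\
f^{(s)}_j&=f^{(1)}_j\,\mathbf 1[\zeta_{j-1}\ne\zeta_{j+2}],& f^{(p)}_j&=f^{(1)}_jf^{(1)}_{j+2}.
\end{aligned} \tag{2.2}
$$

Their spatial averages are $\rho_1,\rho_2,\rho_s,\rho_p$. A bond with $f_j^{(1)}=1$ is called flippable.

*Coefficients —* We set

$$
a_1=\frac\pi h-\frac{\ln(2h)+1+\pi}{h^2},\qquad a_2=\frac{\pi\,[\ln(4\sqrt2\,h)-1]}{2h^2}, \tag{2.3}
$$

$$
\Phi(\Delta)=\Delta\arctan\Delta-\tfrac12\ln(1+\Delta^2). \tag{2.4}
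$$

The last coefficient involves two pseudospins with Pauli matrices $\tau_1,\tau_2$ and Hamiltonian

$$
\mathcal H=\tfrac12\left(x_1\tau_1^z+x_2\tau_2^z+\tau_1^x+\tau_2^x\right)+\tfrac\Delta4\tau_1^z\tau_2^z. \tag{2.5}
$$

Let $\mathcal L_i=1-\frac14\sum_n\langle n|\tau_i^z|n\rangle^2$, where $n$ runs over its four eigenstates. Then

$$
\Psi(\Delta)=\iint_{\mathbb R^2}[\mathcal L_1-\lambda(x_1)]\,dx_1dx_2,\qquad \lambda(x)=\frac12\sum_\pm\frac1{1+(x\pm\Delta/2)^2}. \tag{2.6}
$$

### B. The expansion

Throughout, $\varepsilon_h=h^{-17/8}\ln h$, which is $o(h^{-2})$. We consider two regimes:

- **(a)** $L$ is fixed and $h^{9/8}\le T\le\infty$. Constants may depend on $\Delta$ and $L$.
- **(b)** $L$ is arbitrary and $h^{9/8}\le T\le h^N$, for any fixed integer $N\ge3$. Constants depend only on $\Delta$ and $N$.

**Theorem 1.** *In both regimes, for every configuration $m$ and site $j$,*

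$$
\begin{aligned}
\mathbb E[Z_j^m]_T={}&1-\frac{a_1}2\big(f^{(1)}_{j-1}+f^{(1)}_j\big)-\frac{a_2}2\big(f^{(2)}_{j-2}+f^{(2)}_j\big)\\
&+\frac{\Phi(\Delta)}{2h^2}\big(f^{(s)}_{j-1}+f^{(s)}_j\big)-\frac{\Psi(\Delta)}{4h^2}\sum_{i=j-3}^{j}f^{(p)}_i+O(\varepsilon_h).
\end{aligned} \tag{2.7}
$$

*Consequently,*

$$
\boxed{\ \mathbb E[\mathcal I^m]_T=1-a_1\rho_1-a_2\rho_2+\frac{\Phi(\Delta)\rho_s-\Psi(\Delta)\rho_p}{h^2}+O(\varepsilon_h).\ } \tag{2.8}
$$

*The integral (2.6) converges absolutely, is even in $\Delta$, and satisfies*

$$
\Psi(\Delta)=\pi|\Delta|+o(|\Delta|)\qquad(\Delta\to0). \tag{2.9}
$$

No assumption about localization or level statistics is made.

## III. Analytical description of one- and two-bond resonances

### A. Reduction to two bonds

For a set $B$ of bonds, let $H^B$ keep all diagonal terms of $H$, but only the exchange terms on $B$. Let $P^B(m,m')$ be the infinite-time average of $|\langle m'|e^{-iH^Bt}|m\rangle|^2$. We omit $B$ when it contains all bonds. Then

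$$
1-[Z_j^m]_\infty=2\sum_{m':\,\zeta_j'\ne\zeta_j}P(m,m'). \tag{3.1}
$$

For $m'\ne m$, the linked-cluster sum truncated at two bonds is

$$
Q=\sum_bP^b+\sum_{b<b'}\big(P^{bb'}-P^b-P^{b'}\big). \tag{3.2}
$$

Such sums have been used numerically for this chain [11], and resemble the virial expansion for almost diagonal random matrices [12]. The following estimate justifies the truncation.

**Proposition 1.** *Fix $L$, and let $\operatorname{gap}(H)$ be the smallest level spacing of $H$. For $m'\ne m$ and $\gamma>0$,*

$$
|\mathbb E(P-Q)|\le C\varepsilon_h, \tag{3.3}
$$

$$
\mathbb E\Big|P-\sum_bP^b\Big|\le Ch^{-9/8}, \tag{3.4}
$$

$$
\operatorname{Prob}\{\operatorname{gap}(H)<\gamma\}\le C(\gamma/h+\varepsilon_h). \tag{3.5}
$$

The proof is in Appendix S1. The constant depends on $L$, but the exponents do not. This allows us to pass to long chains with the next lemma, proved in Appendix S2.

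**Lemma 1.** *For every $N$ there is $r(N)$ with the following property. Let $\Lambda=[j-r,j+r]$, with $r\ge r(N)$ and $2r+1<L$. Let $H_\Lambda$ be the Hamiltonian of $\Lambda$ closed into a ring, with the same fields. Outside an event of probability $Ch^{-N}$, the evolutions of $\sigma_j^z$ under $H$ and $H_\Lambda$ differ in norm by at most $Ch^{-N}$ for $|t|\le h^N$. The constant is independent of $L$.*

On a fixed ring,

$$
\|[\sigma_j^z]_T-[\sigma_j^z]_\infty\|\le C\min\{1,\,1/(T\operatorname{gap}H)\}.
$$

For $T\ge h^{9/8}$, integration against (3.5) gives

$$
\mathbb E\|[\sigma_j^z]_T-[\sigma_j^z]_\infty\|\le C\varepsilon_h+C\frac{\ln(hT)}{hT}\le C'\varepsilon_h. \tag{3.6}
$$

The right side of (2.7) involves only spins within distance three of $j$. By Lemma 1 and (3.6), it therefore suffices to prove (2.7) on a fixed ring at $T=\infty$. By (3.3), it remains to evaluate $\mathbb EQ$.

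### B. One bond

A two-level system with detuning $x$ and coupling $w$ has mean transition probability

$$
p(x,w)=\frac{2w^2}{x^2+4w^2},\qquad\int p(x,w)\,dx=\pi|w|. \tag{3.7}
$$

Put $p_0(x)=p(x,\frac12)$. A flippable bond $j$ has $P^j=p_0(\delta_j+c)$, where $c=\frac\Delta2(\zeta_{j+2}-\zeta_{j-1})\in\{0,\pm\Delta\}$.

The density of $\delta_j$ is $(2h-|\delta|)_+/4h^2$, and $p_0=\Phi''/2$. Two integrations by parts yield

$$
\begin{aligned}
\mathbb EP^j&=\frac{\Phi(2h+c)+\Phi(2h-c)-2\Phi(c)}{8h^2}\\
&=\frac\pi{4h}-\frac{1+\ln(2h)+\Phi(c)}{4h^2}+O(h^{-4}).
\end{aligned} \tag{3.8}
$$

The interaction displaces the resonance but preserves its area, so it drops out at order $1/h$. The first-order interaction dependence in Ref. [1] comes from evaluating the resonance at $\delta_j=0$ instead of integrating over $\delta_j$.

### C. Two bonds sharing a site

Three sites that are not fully polarized contain one particle or one hole. It hops with amplitude $v=\frac12$ between independent energies $e_1,e_2,e_3$. Their densities $\omega_i$ are translates, by $O(1)$, of the box density $\omega$. We write $P_{ik}$ for the mean transition probability between positions $i$ and $k$.

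Following Kunz and Souillard [13], we change variables to an eigenvalue $E$ and its eigenvector $(x,1,y)$:

$$
(e_1,e_2,e_3)=\big(E-v/x,\ E-v(x+y),\ E-v/y\big).
$$

The Jacobian is $v^2\mathcal N/(x^2y^2)$, with $\mathcal N=1+x^2+y^2$. Almost every triple of energies has one preimage per eigenstate. Hence

$$
\mathbb EP_{13}=v^2\!\int\frac{\omega_1\omega_2\omega_3}{\mathcal N}\,dE\,dx\,dy,\qquad
\mathbb EP_{12}=v^2\!\int\frac{\omega_1\omega_2\omega_3}{y^2\mathcal N}\,dE\,dx\,dy. \tag{3.9}
$$

*End-to-end transfer —* Replace $\omega_1\omega_2\omega_3$ by $\omega(E)^2\,\omega(E-v(x+y))$. Both products vanish unless $|x+y|\le Ch$, and their $E$-integrals differ by at most $Ch^{-3}\min(h,\,1+|x|^{-1}+|y|^{-1})$. The total error is thus $O(h^{-3}\ln h)$. Integrating over $x-y$ and then over $x+y$ gives

$$
\begin{aligned}
\mathbb EP_{13}&=\frac\pi{32h^3}\int_{-h}^h\sum_\pm\operatorname{arsinh}\big[\sqrt2(h\pm E)\big]\,dE+O(h^{-3}\ln h)\\
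&=\frac{a_2}4+O(h^{-3}\ln h).
\end{aligned} \tag{3.10}
$$

*Nearest-neighbor transfer —* We use

$$
\frac1{y^2\mathcal N}=\frac1{y^2(1+x^2)}-\frac1{(1+x^2)\mathcal N}.
$$

With $z=v/y$, the first term contributes

$$
v\int\frac{\omega_1(E-v/x)\,\omega_2(E-vx-v^2/z)\,\omega_3(E-z)}{1+x^2}\,dE\,dx\,dz.
$$

Without the shift $v^2/z$, this is exactly $\mathbb E\,p_0(e_1-e_2)$, by the same change of variables for two sites. The shift changes the $E$-integral of the numerator by at most $Ch^{-3}\min(h,1/|z|)$, and only for $|z-v/x|\le Ch$. Its effect is therefore $O(h^{-3}\ln h)$.

In the second term,

$$
\int\omega_1\omega_2\omega_3\,dE=\frac1{4h^2}+O\!\Big(h^{-3}\min\big(h,\,|x|+|y|+|x|^{-1}+|y|^{-1}\big)\Big).
$$

Since $\iint dx\,dy/[(1+x^2)\mathcal N]=2\pi$, we obtain

$$
\mathbb E\big[P_{12}-p_0(e_1-e_2)\big]=-\frac\pi{8h^2}+O(h^{-3}\ln h). \tag{3.11}
$$

### D. Two bonds coupled by the interaction

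Suppose bonds $i$ and $i+2$ are both flippable. With $\tau_1^z=\sigma_{i+1}^z$ and $\tau_2^z=\sigma_{i+2}^z$, their Hamiltonian is (2.5) up to a constant. The detunings $x_1,x_2$ equal $\delta_i,-\delta_{i+2}$ up to bounded shifts.

For the initial state $(\tau_1^z,\tau_2^z)=(\nu_1,\nu_2)$, let $q$ be the mean probability that the first pseudospin is reversed. At each site $j$ of the first bond, the two-bond term in $1-[Z_j^m]_\infty$ is

$$
F=2q-2p_0(x_1+\nu_2\Delta/2).
$$

Appendix S1 shows that, for large $\kappa$,

$$
\iint_{|x_1|+|x_2|>\kappa}|F|\,dx_1dx_2\le C\,\frac{\ln\kappa}\kappa. \tag{3.12}
$$

Conjugation by $\tau_i^x$ reverses $(x_i,\nu_i,\Delta)$. Conjugation by $\tau_1^z\tau_2^z$, followed by $\mathcal H\to-\mathcal H$, reverses $(x_1,x_2,\Delta)$. Thus $\iint F$ is even in $\Delta$ and is the same for all four initial states. The average of $F$ over these states is $\mathcal L_1-\lambda(x_1)$, so $\iint F=\Psi(\Delta)$.

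The joint density of the detunings is

$$
\frac1{4h^2}\Big[1+O\Big(\min\Big\{1,\frac{1+|x_1|+|x_2|}h\Big\}\Big)\Big].
$$

Together with (3.12), this gives

$$
\mathbb EF=\frac{\Psi(\Delta)}{4h^2}+O(h^{-3}\ln^2h). \tag{3.13}
$$

The same holds for the sites of the second bond.

### E. Sum of the contributions

All other two-bond terms in $Z_j^m$ vanish, because either one bond cannot flip or the two bonds evolve independently.

Each flippable bond contributes (3.8) once and (3.11) twice, since it belongs to two triples of sites. The sum is $a_1/4-\Phi(c)/4h^2$. Each pair of opposite spins at distance two contributes (3.10). Inserting these in (3.1) and adding (3.13) proves (2.7). With (2.9), established in Appendix S3, this proves Theorem 1. ∎

### F. Peak structure of the histogram

At zero magnetization, a bond is flippable with probability $L/[2(L-1)]$. Given this, its two outer neighbors are opposite with probability $(L-2)/[2(L-3)]$. The weights of unshifted and shifted resonances are therefore

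$$
w_0=\frac{L(L-4)}{4(L-1)(L-3)},\qquad w_1=\frac{L(L-2)}{4(L-1)(L-3)}.
$$

Define

$$
G_L(\delta)=\frac{w_0}{1+\delta^2}+\frac{w_1}2\sum_\pm\frac1{1+(\delta\pm\Delta)^2}. \tag{3.14}
$$

**Theorem 2.** *For even $L$ and fixed $a<1$, uniformly in either regime,*

$$
h\operatorname{Prob}\{[\mathcal A_j]_T\le a\}=\operatorname{Leb}\{\delta:G_L(\delta)\ge1-a\}+o(1).
$$

*Proof.* Equations (3.4) and (3.6), with Lemma 1, give

$$
\mathbb E\big|1-[\mathcal A_j]_T-G_L(\delta_{j-1})-G_L(\delta_j)\big|\le Ch^{-9/8}.
$$

By Markov's inequality, the difference exceeds $h^{-1/16}$ with probability $o(1/h)$. The event that $|\delta_{j-1}|$ and $|\delta_j|$ are both below $h^{1/8}$ also has probability $o(1/h)$. Outside $[-h^{1/8},h^{1/8}]$ we have $G_L=o(1)$. Inside this interval, each of the two variables has density $(1+o(1))/2h$.

Finally, the level sets of $G_L$ are finite. The measure on the right is therefore continuous in $(a,w_0,w_1)$, and the $o(1)$ shifts of the threshold do not affect the limit. ∎

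The limiting density is $\sum1/|G_L'(\delta)|$, summed over the solutions of $G_L(\delta)=1-a$. It has an inverse-square-root singularity at each nondegenerate critical value of $G_L$. Since $G_L''(0)\le-2w_0+w_1/2<0$, there is always a peak at

$$
\mathcal A_*=1-w_0-\frac{w_1}{1+\Delta^2}. \tag{3.15}
$$

For $\Delta=1$ this is $\frac58-\frac1{4L}+O(L^{-2})$. Reference [1] has the same limit but a correction $-3/[8(L-1)]$, because it treats the two outer neighbors as independent. For large $|\Delta|$, the maxima of $G_L$ near $\pm\Delta$ produce a further peak near $1-w_1/2$, which is $7/8$ in a long chain.

## IV. Consequences for numerics and experiments

### A. Initial-state dependence and finite-size scaling

In this subsection $L$ is even, and the formulas hold up to $O(\varepsilon_h)$ in either regime.

*Random initial states —* At zero magnetization, the mean densities are $\rho_1=\rho_2=L/[2(L-1)]$ and $\rho_s=\rho_p=w_1$. Thus

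$$
\mathcal I^{\rm Rand}=1-\frac{a_1+a_2}2\Big(1+\frac1{L-1}\Big)-w_1\frac{\Psi-\Phi}{h^2}. \tag{4.1}
$$

This confirms the negative $1/(L-1)$ correction of Ref. [1] and fixes its leading coefficient as $\pi/2h$.

*Domain-wall initial state —* For two equal domains, $\rho_1=\rho_s=2/L$, $\rho_2=4/L$ and $\rho_p=0$. Hence

$$
\mathcal I^{\rm DW}=1-\frac{2a_1+4a_2-2\Phi/h^2}L. \tag{4.2}
$$

*Néel initial state —* Here $\rho_1=\rho_s=\rho_p=1$ and $\rho_2=0$, so

$$
\mathcal I^{\text{Néel}}=1-\frac\pi h+\frac{\ln(2h)+1+\pi+\Phi-\Psi}{h^2}. \tag{4.3}
$$

This is independent of $L$. It excludes the positive term of order $1/(hL)$ proposed in Ref. [1], including at infinite time. Lemma 1 gives more at finite times: for every $N$, the mean Néel imbalances of all sufficiently long rings agree to $O(h^{-N})$ up to time $h^N$.

### B. Role of the interaction and comparison with published fits

The interaction has two competing effects. The term $\Phi\simeq\Delta^2/2$ increases the memory by broadening the detunings, an effect discussed qualitatively in Ref. [4]. The term $\Psi\simeq\pi|\Delta|$ reduces it, because two neighboring resonant bonds can exchange energy. Exchange between resonant pairs is a known delocalization mechanism [14]. Equation (2.9) shows that here it dominates at weak interaction and makes the $1/h^2$ coefficient nonanalytic.

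Equations (4.1) and (4.3) also give a prediction that does not require the value of $\Psi$. At order $1/h^2$ in a long chain, the interaction shifts the Néel imbalance exactly four times as much as the random-state imbalance.

The table compares our formulas with the fits reported in Ref. [1] at $h=10$. Starred entries use the additional, uncontrolled approximation $\Psi(1)\approx\pi$ suggested by (2.9).

| Quantity | Order $1/h$ | Eq. (2.8) | Fits of Ref. [1] |
|---|---|---|---|
| Néel, $\Delta=0$ | 0.686 | 0.757 | 0.7461(2) |
| Random, $\Delta=0$, $L\to\infty$ | 0.843 | 0.855 | 0.8518(1) |
| Random, $\Delta=0$, coefficient of $-1/(L-1)$ | 0.157 | 0.145 | 0.152(2) |
| Domain wall, $\Delta=0$, coefficient of $-1/L$ | 0.628 | 0.676 | 0.73(2) |
| Domain wall, $\Delta=1$, coefficient of $-1/L$ | 0.628 | 0.668 | 0.647(3) |
| Néel, $\mathcal I_{\Delta=0}-\mathcal I_{\Delta=1}$ | 0 | 0.027* | 0.029(7) |
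| Random, $\mathcal I_{\Delta=0}-\mathcal I_{\Delta=1}$ | 0 | 0.0068* | 0.0066(1) |

Our error constants are not explicit, so this comparison is only illustrative. The fitted Néel finite-size coefficient at $\Delta=1$ is $0.07(4)$, within twice its quoted uncertainty of zero.

### C. Infinite time in long chains

Proving (2.7) at $T=\infty$ uniformly in $L$ would establish permanent memory in the infinite chain. We obtain one inequality unconditionally, and the full formula under a localization hypothesis.

For a unitary $U$ with $U^\dagger HU$ diagonal, set $\tilde\sigma_k=U\sigma_k^zU^\dagger$. Let $\operatorname{tail}_k(s)$ be its norm distance from the operators supported within distance $s$ of $k$.

**Theorem 3.** *(i) For all even $L$, $\mathbb E[\mathcal A_j]_\infty$ is at most the right side of (4.1) plus $C\varepsilon_h$, with $C$ independent of $L$.*

*(ii) Suppose $U$ can be chosen so that*

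$$
\sum_{s\ge r_0}\max_k\mathbb E\operatorname{tail}_k(s)\le Ch^{-5}, \tag{4.4}
$$

*with $r_0$ and $C$ independent of $L$ and of large $h$. Then Theorems 1 and 2 hold at $T=\infty$ uniformly in $L$.*

The proof is in Appendix S2. Tail bounds of the type (4.4) follow from Theorem 1 and Corollary 1 of Ref. [9], which assume limited level attraction and random couplings. Reference [10] constructs such conserved spins for XXZ chains with random bonds, also under a level-spacing assumption. Neither covers (1.2), so (4.4) remains a hypothesis here.

## V. Conclusions

Through order $1/h^2$, the mean imbalance is determined by three local processes: a resonant bond, a particle or hole shared by three sites, and two interacting resonant bonds. All remaining resonances together contribute $O(\varepsilon_h)$. This extends the first-order estimates of Refs. [1,2] by two terms and makes them controlled. It also shows that any drift of the averaged imbalance between times $h^{9/8}$ and $h^N$ is $o(h^{-2})$, whatever the size of the chain.

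Several questions remain. We expect the true remainder to be $h^{-3}$ up to logarithms. We have no closed form for $\Psi$ at finite $\Delta$. The three-body peak observed in Ref. [1] has weight $O(h^{-2})$ and lies beyond the accuracy of Theorem 2.

## Appendix S1. Reduction to two bonds: analytical details

Here $L$ is fixed, and constants depend on $L$ and $\Delta$. Write $H^B=D+V^B$ with $D$ diagonal. The spectrum is almost surely simple, since the discriminant is a polynomial in the fields that is nonzero when the entries of $D$ are widely separated. Hence $P^B=\sum_n\psi_n(m)^2\psi_n(m')^2$, with real eigenvectors $\psi_n$.

We use Schrieffer–Wolff rotations [15], together with a standard fact. A perturbation of norm $\epsilon$ moves the projection onto a group of levels isolated by a gap $\Gamma$ by $O(\epsilon/\Gamma)$.

### 1. Configurations and energy differences

Let $d$ be the least number of exchanges leading from $m$ to $m'$. The two configurations determine the net transfer across each bond up to a common constant. Since $L\ge6$, this has two consequences. There is no closed path of three exchanges. For $d\le2$, the bonds used are uniquely determined.

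If $|B|\le2$, each connected component of $H^B$ is a single state, an edge, a three-state path or a four-state cycle. Therefore

$$
Q=\begin{cases}P^b+\sum_{b'\ne b}(P^{bb'}-P^b),&d=1,\text{ through }b,\\ P^{bb'},&d=2,\text{ through }b,b',\\ 0,&d\ge3.\end{cases} \tag{S1}
$$

A *form* is a function $\ell_u=\sum_ju_jh_j$ with $0\ne u\in\{0,\pm1\}^L$, counted up to sign. We have $D_{m'}-D_m=\ell_u+O(1)$ for $u=(\zeta'-\zeta)/2$. Two distinct forms are linearly independent. Any $k$ linearly independent forms have joint density at most $Ch^{-k}$.

Let $R$ be the second smallest of the numbers $|\ell_u|$, and set $K=h^{1/8}$.

### 2. At most one small form: $R>K$

Let $\ell_u$ be the smallest form. Put $\mu=1/(1+|\ell_u|)$ and $\eta=\mu/R^2$. Then $1/R\le2\mu$, and the density bound gives

$$
\mathbb E[\eta;R>K]\le\frac{C\ln h}{h^2K}=C\varepsilon_h. \tag{S2}
$$

Errors of size $O(\eta)$ are thus negligible.

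Call two configurations *partners* if $(\zeta'-\zeta)/2=\pm u$. Each configuration has at most one partner. This divides the configurations into blocks of one or two states, of energy width $O(R)$ and separated by at least $R/2$.

Fix $B$ and write $V=V^B$. Set $S_{km}=V_{km}/(D_m-D_k)$ between different blocks, and $S=0$ within blocks. Then $\|S\|=O(1/R)$, and $[D,S]$ cancels the part of $V$ between blocks. The remaining coupling between blocks in $e^{-S}H^Be^S$ is $O(1/R)$. It is removed by a rotation $1+O(R^{-2})$ whose diagonal blocks are $1+O(R^{-4})$.

The total rotation is $1+S+O(R^{-2})$, and the resulting blocks are

$$
H^{\rm eff}_{mm'}=H^B_{mm'}+\frac12\sum_{k\notin\text{block}}V_{mk}V_{km'}\Big(\frac1{D_m-D_k}+\frac1{D_{m'}-D_k}\Big)+O(R^{-2}). \tag{S3}
$$

Each block is diagonalized by a rotation of angle $O(\mu)$. Substituting the eigenvectors into $P^B$ gives

$$
P^B(m,m')=\begin{cases}2S_{m'm}^2+O(\eta),&m,m'\text{ not partners},\\ p(x,w)+O(\eta),&m,m'\text{ partners},\end{cases} \tag{S4}
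$$

where $x$ and $w$ are the detuning and coupling of the block (S3). There are three cases.

*Non-partners —* The entry $S_{m'm}$ vanishes for $d\ge2$. For $d=1$ it is the same for every $B$ containing $b$. By (S1), $P-Q=O(\eta)$.

*Partners with $d=1$ —* For $B\ni b$, the absence of triangles gives $w=\frac12+O(R^{-2})$. Also,

$$
x=\bar x+\sum_{b'\in B\setminus\{b\}}\Sigma_{b'}+O(R^{-2}),\qquad\bar x=D_{m'}-D_m,
$$

where each $\Sigma_{b'}=O(1/R)$ is independent of $B$. The first and second derivatives of $p$ near $(\bar x,\frac12)$ are $O(\mu^2)$. Hence

$$
P^B=p_0(\bar x)+p_0'(\bar x)\sum_{b'\in B\setminus\{b\}}\Sigma_{b'}+O(\eta). \tag{S5}
$$

The correction is additive over bonds, so again $P-Q=O(\eta)$.

*Partners with $d\ge2$ —* Now $w=O(1/R)$. If $|\ell_u|$ exceeds a large constant $C_0$, then $p=O(\eta)$. Otherwise the resonance is narrow and its position depends on $B$, so we integrate across it.

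Choose a site $i$ with $u_i\ne0$. Use as coordinates $t=\ell_u$ and the fields $y=(h_k)_{k\ne i}$. Let $R_0(y)$ be the smallest modulus of the other forms at $t=0$. For $|t|\le C_0$ we have $|R-R_0|\le C_0$, and (S3) gives

$$
\pm x=t+x_*(y)+O(R_0^{-2}),\qquad w=w_*(y)+O(R_0^{-2}). \tag{S6}
$$

Here $x_*$ and $w_*$ come from the explicit terms of (S3) at $t=0$, and $|x_*|\le C_0/2$ by the choice of $C_0$.

The function $p$ is at most $\frac12$, decreases with $|x|$ and increases with $|w|$. Thus errors of size $\epsilon$ in its arguments change the integral (3.7) by $O(\epsilon)$, however they depend on $t$. The tails beyond $|t|=C_0$ are $O(R_0^{-2})$. It follows that

$$
\int_{-C_0}^{C_0}p(x,w)\,dt=\pi|w_*(y)|+O(R_0^{-2}). \tag{S7}
$$

For $d=2$, the coupling $w_*$ is the same for $H$ and $H^{bb'}$. For $d\ge3$ it vanishes. The leading term therefore cancels in $P-Q$, leaving at most

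$$
\frac Ch\,\mathbb E[R_0^{-2};R_0>K/2]\le\frac C{h^2K}.
$$

Some segments $|t|\le C_0$ are cut by the boundary of the disorder box or by the condition $R>K$. This requires one of finitely many nonzero linear functions of $y$ to lie in an interval of bounded length, which has probability $O(1/h)$. On such a segment $\int p\,dt=O(1/K)$, and the density of $t$ is at most $1/2h$. These segments also contribute $O(1/(h^2K))$.

### 3. Two small forms: $R\le K$

This event has probability $O(K^2/h^2)$. Let $\Pi$ be the plane spanned by the vectors $u$ of the two smallest forms, and set $M=h/K^3$. We discard the part of the event where a form outside $\Pi$ has modulus at most $M$. Its probability is $O(K^2M/h^3)=O(1/(h^2K))$.

Let $B_\Pi$ be the set of bonds whose forms $\delta_b$ belong to $\Pi$. Any three bond forms are independent, so $|B_\Pi|\le2$. A rotation $1+O(1/M)$ removes the exchange on all other bonds, turning $H^B$ into $H^{B\cap B_\Pi}+O(1/M)$.

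We claim that, after discarding a further probability $O(\varepsilon_h)$,

$$
\operatorname{gap}(H^{B'})\ge cK^{-2}\qquad\text{for every }B'\subseteq B_\Pi. \tag{S8}
$$

There are finitely many planes, so we may fix $\Pi$. All forms in $\Pi$ are $O(K)$.

*Different components —* Two such levels differ by $\ell_u+\varphi$, where $\varphi=O(K)$ depends only on $(\delta_b)_{b\in B'}$. The form $\ell_u$ is not a combination of these $\delta_b$, since otherwise the configurations would be connected. If $u\notin\Pi$, the difference exceeds $M/2$. If $u\in\Pi$, then $|B'|\le1$. Integrating over $\ell_u$ at fixed $\varphi$ bounds the probability of a violation by $CK\cdot K^{-2}/h^2$.

*The same component —* Two-state components have gap at least one. For the others, let $\chi$ be the characteristic polynomial of the component. At an eigenvalue $E$,

$$
\chi'(E)\,\psi(k)\psi(k')=\operatorname{adj}(E-H^{B'})_{kk'},
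$$

with the adjugate taken within the component. For the two ends of a three-state path, the right side is $1/4$.

For a four-state cycle with diagonal energies $e_{00},e_{10},e_{01},e_{11}$, the two pairs of opposite corners give $(2E-e_{10}-e_{01})/4$ and $(2E-e_{00}-e_{11})/4$. If the bonds interact, these differ by $\pm\Delta/4\ne0$. In both cases $|\chi'(E)|\ge c$. Since all level differences within a component are $O(K)$, (S8) follows.

If the two bonds do not interact, the levels are $(\pm\Omega_1\pm\Omega_2)/2$ up to a constant, with $\Omega_i=(1+x_i^2)^{1/2}$ and $x_i$ the two detunings. A violation then requires $|x_1-x_2||x_1+x_2|\le C/K$. This has probability $O(\ln K/(h^2K))$, which proves the claim.

By (S8), $P^B=P^{B\cap B_\Pi}+O(K^2/M)$. The truncation (3.2) is exact for a quantity that depends on at most two bonds, so $P-Q=O(K^2/M)$. Its contribution to the mean is

$$
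O\Big(\frac{K^4}{Mh^2}\Big)=O\Big(\frac1{h^2K}\Big).
$$

This completes the proof of (3.3).

### 4. The remaining estimates

*Proof of (3.4) —* The event $R\le K$ has probability $O(K^2/h^2)$. For $R>K$, the correction in (S5) is $O(\mu^2/K)$, and the integral (S7) is $O(1/K)$. Each contributes $O(1/(hK))$ to the mean absolute error. All other errors are covered by (S2).

*Proof of (3.5) —* For $\gamma>1$, a spacing below $\gamma$ requires a form of modulus at most $\gamma+C$. This has probability $O(\gamma/h)$.

Let $\gamma\le1$. If $R>K$, such a spacing requires partners with $|x|<\gamma$. The formula for $x$ in (S6) holds for all partners, and confines $t$ to a set of length $2\gamma+O(R_0^{-2})$. This gives (3.5) on that event.

If $R\le K$, then (S8) gives $\operatorname{gap}(H)\ge cK^{-2}/2$ outside probability $O(\varepsilon_h)$. For larger $\gamma$, the probability $O(K^2/h^2)$ of the whole event is already $O(\gamma/h)$. ∎

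*Proof of (3.12) —* Apply subsection 2 to the matrix (2.5), with forms $x_1,x_2,x_1\pm x_2$. Here $R$ is comparable to $|x_1|+|x_2|$.

In (S5), $\Sigma_{b'}$ is the difference of two fractions whose denominators differ by $O(1)$. In (S7), $w_*$ is built from fractions whose denominators are pairwise opposite up to $O(1)$. Both are therefore $O(R^{-2})$. So $F=O(\eta)$, apart from narrow resonances whose transverse integral is $O(R^{-2})$. Integrating over $R>c\kappa$ gives (3.12). ∎

## Appendix S2. Details about long chains

### 1. Proof of Lemma 1

The argument uses nonresonant regions as barriers, an idea taken from the rigorous literature on slow dynamics [6,16].

Let $n=4N$ and $\Gamma=h^{1/2}$. Call an interval of $4n+1$ sites *good* if every form supported in it has modulus at least $\Gamma$. It fails to be good with probability $O(h^{-1/2})$. Place $2N$ disjoint intervals on each side of $j$, so that $r(N)=2N(4n+1)$. Outside probability $O(h^{-N})$, we can choose one good interval on each side.

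Write $H=D_0+W$, where $D_0$ is the field term. We construct an anti-Hermitian $S=S_1+\dots+S_n$ order by order in $W$. The order-$k$ term of $e^{-S}He^S$ is $[D_0,S_k]+Y_k$. Here $Y_1=W$. For $k>1$, $Y_k$ consists of nested commutators of the earlier $S_i$ with $W$ or with some $[D_0,S_{i'}]$, $i'<k$.

Inductively, $Y_k=\sum_XY_{k,X}$ over intervals $X$ of at most $k+1$ sites. Each term has norm $O(\Gamma^{1-k})$ and depends only on the Hamiltonian inside $X$. If $X$ lies in a chosen interval, define $S_{k,X}$ so that $[D_0,S_{k,X}]$ cancels the off-diagonal part of $Y_{k,X}$. Otherwise set $S_{k,X}=0$. Then $\|S_{k,X}\|=O(\Gamma^{-k})$, which continues the induction.

Since $S$ has support of bounded size,

$$
e^{-S}He^S=\widetilde H+O(\Gamma^{-n})
$$

uniformly in $L$. The terms of $\widetilde H$ have diameter at most $n$, and those inside a chosen interval are diagonal.

Consider the arc that contains $j$ and joins the midpoints of the two intervals. Let $H_{\rm in}$ be the sum of the terms meeting this arc. If any other term overlaps a term of $H_{\rm in}$, both lie in a chosen interval, so they commute. Hence $\widetilde H-H_{\rm in}$ commutes with $H_{\rm in}$ and with $\sigma_j^z$. As $[S,\sigma_j^z]=0$,

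$$
\sigma_j^z(t)=e^Se^{iH_{\rm in}t}\sigma_j^ze^{-iH_{\rm in}t}e^{-S}+O(|t|h^{-2N}).
$$

The operators $S$ and $H_{\rm in}$ are the same for $H$ and $H_\Lambda$, which proves the lemma. ∎

### 2. Proof of Theorem 3

*(i)* The full trace $\mathcal A_j(t)$ is a sum of terms $\cos\omega t$ with nonnegative weights. The average

$$
\frac2{T^2}\int_0^TT'\,[\mathcal A_j]_{T'}\,dT'
$$

multiplies each weight by $\sin^2(\omega T/2)/(\omega T/2)^2$. It therefore bounds $[\mathcal A_j]_\infty$ from above. Take $T=h^3$ and apply Theorem 1 in regime (b). The times $T'<h^{9/8}$ have total weight $h^{-15/4}$, which is negligible.

*(ii)* Put $X=\sigma_j^z$ and $T=h^2$. Take windows $\Lambda_1,\Lambda_2$ around $j$, of radii $r_1=r(3)$ and $r_2=r_1+2r_0+1$. Rings with $L\le2r_2+1$ are covered by regime (a). For longer rings, let $Y_i$ be the infinite-time average of $X$ under $H_{\Lambda_i}$. Lemma 1 and (3.6) give

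$$
\mathbb E\|[X]_T-Y_i\|\le C\varepsilon_h,\qquad i=1,2. \tag{S9}
$$

We show that $Y_1$ almost commutes with every $\tilde\sigma_k$. Since $Y_1$ is supported in $\Lambda_1$, hypothesis (4.4) bounds the sum of $\mathbb E\|[Y_1,\tilde\sigma_k]\|$ over $\operatorname{dist}(k,j)>r_1+r_0$ by $Ch^{-5}$.

For each remaining $k$, let $\sigma'_k$ be the normalized partial trace of $\tilde\sigma_k$ over the complement of $\Lambda_2$. Up to $O(\operatorname{tail}_k(r_0))$, both operators are equal and act trivially on the end sites of $\Lambda_2$. Taking the partial trace of $[H,\tilde\sigma_k]=0$ therefore gives

$$
\|[H_{\Lambda_2},\sigma'_k]\|\le C\operatorname{tail}_k(r_0).
$$

By (3.5), $\operatorname{gap}(H_{\Lambda_2})\ge h^{-2}$ outside probability $O(\varepsilon_h)$. On that event, the off-diagonal part of $\sigma_k'$ in the eigenbasis of $H_{\Lambda_2}$ is $O(h^2\operatorname{tail}_k(r_0))$. The operator $Y_2$ is diagonal in this basis, so $\mathbb E\|[Y_2,\tilde\sigma_k]\|\le C\varepsilon_h$. With (S9), we conclude that

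$$
\sum_k\mathbb E\|[Y_1,\tilde\sigma_k]\|\le C\varepsilon_h.
$$

Apply the commuting contractions $Y\mapsto(Y+\tilde\sigma_kY\tilde\sigma_k)/2$ to $Y_1$, for all $k$. The result $\widehat Y$ commutes with every $\tilde\sigma_k$, hence with $H$. Moreover, $\|Y_1-\widehat Y\|\le\frac12\sum_k\|[Y_1,\tilde\sigma_k]\|$.

Infinite-time averaging is a contraction that fixes $\widehat Y$ and sends $[X]_T$ to $[X]_\infty$. Thus

$$
\mathbb E\|[X]_\infty-[X]_T\|\le2\,\mathbb E\|[X]_T-\widehat Y\|\le C\varepsilon_h.
$$

Both theorems now follow from regime (b), using Markov's inequality for Theorem 2. ∎

## Appendix S3. Weak interaction: the cusp

Set $g=\Delta/4$, $\Omega_i=(1+x_i^2)^{1/2}$, $s_i=1/\Omega_i$ and $c_i=x_is_i$. Exchanging the pseudospins gives

$$
\Psi=\iint_{|x_1|\le|x_2|}\big[\mathcal L_1+\mathcal L_2-\lambda(x_1)-\lambda(x_2)\big]\,dx_1dx_2. \tag{S10}
$$

In this region $s_2\le s_1$ and $|c_1|\le|c_2|$, and $s_2^3$ is integrable. All estimates below are uniform there for small $g$.

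*Reference basis —* Diagonalize the uncoupled second pseudospin, so that $\tau_2^z=c_2\xi^z-s_2\xi^x$ in terms of new Pauli matrices $\xi$. Write $\mathcal H=\mathcal H'+W$ with $W=-gs_2\tau_1^z\xi^x$.

The operator $\mathcal H'$ conserves $\xi^z=\nu$. In sector $\nu$, the first pseudospin has detuning $x_1+2\nu gc_2$. Denote the eigenstates by $|\alpha\nu\rangle$, where $\alpha=\pm$ labels its upper and lower level. Evaluated in this basis, $\mathcal L_1+\mathcal L_2$ equals

$$
\mathcal L'=\frac12\sum_{\nu=\pm}\frac1{1+(x_1+2\nu gc_2)^2}+s_2^2.
$$

The difference $\mathcal L'-\lambda(x_1)-\lambda(x_2)$ is $O(g^2s_1^4s_2^2+g^2s_2^4)$, and contributes $O(g^2)$ to (S10).

*Nonresonant transitions —* The perturbation $W$ reverses $\nu$. Its energy denominators are at least $\Omega_2/2$, except within the doublet $|{+-}\rangle,|{-+}\rangle$. Remove the other transitions with a generator $S=O(gs_2^2)$. The remainder is $O(g^2s_2^3)$. The two outer levels are at distance at least $1/2$ from the doublet, so a further rotation of size $O(g^2s_2^3)$ decouples them. The doublet then has detuning and coupling

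$$
x=\Omega_2-\Omega_1+O(g^2s_1^3),\qquad|w|=|g|s_1s_2\,[1+O(g)]. \tag{S11}
$$

Under these rotations, $\tau_i^z$ becomes $\tau_i^z+[\tau_i^z,S]+O(g^2s_2^3)$. Since $S$ reverses $\nu$, the only commutator with diagonal elements is $-s_2[\xi^x,S]$. Expanding it in $g$ changes $\mathcal L'$ by

$$
g\,\kappa(x_1,x_2)+O(g^2s_2^3),
$$

where $\kappa=O(s_2^3)$ does not depend on $g$.

*The doublet —* Within the doublet, the rotated $\tau_i^z$ has diagonal half-difference $\pm c_i+O(g)$ and off-diagonal element $O(gs_1s_2)$. Put $\sin^2\theta=4w^2/(x^2+4w^2)$. Diagonalizing the doublet adds to $\mathcal L_1+\mathcal L_2$ the amount

$$
\tfrac12(c_1^2+c_2^2)\sin^2\theta+O\big(|g|\sin^2\theta+|g|s_1s_2|\sin\theta|\big). \tag{S12}
$$

At fixed $x_1$, substitute $\Omega_2-\Omega_1=|g|s_1^2z$ with $z\ge0$. Counting both signs of $x_2$, the measure $dx_2$ becomes $2|g|s_1^2\,dz/|c_2|$.

By (S11), $\sin^2\theta\le C/(1+z^2)$, and it tends to $4/(z^2+4)$ as $g\to0$. The factor $(c_1^2+c_2^2)/|c_2|$ is at most two and tends to $2|c_1|$. By dominated convergence, the main term of (S12) integrates to

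$$
|g|\int_{\mathbb R}2|c_1|s_1^2\,dx_1\int_0^\infty\frac{4\,dz}{z^2+4}+o(g)=4\pi|g|+o(g).
$$

For the error terms, note that $\iint\sin^2\theta\to0$. This follows from bounded convergence on $|x_2|\le1$, and from the same substitution on $|x_2|>1$. Since $s_1s_2$ is square integrable, the Cauchy–Schwarz inequality also gives $\iint s_1s_2|\sin\theta|\to0$. The errors in (S12) therefore contribute $o(g)$.

Altogether, $\Psi=4\pi|g|+g\iint\kappa+o(g)$. Section III D showed that $\Psi$ is even, so $\iint\kappa=0$. This proves (2.9). ∎
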